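\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sH{{\mathfrak H}} \def\sT{{\mathfrak T}} \def\sU{{\mathfrak U}}
\def\sF{{\mathfrak F}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\sW{{\mathfrak W}} \def\sR{{\mathfrak R}}
\def\dA{{\mathbb A}} \def\dR{{\mathbb R}} \def\dT{{\mathbb T}}
\def\dU{{\mathbb U}} \def\dZ{{\mathbb Z}}
\def\cB{{\mathcal B}} \def\cD{{\mathcal D}} \def\cG{{\mathcal G}}
\def\cH{{\mathcal H}} \def\cK{{\mathcal K}} \def\cL{{\mathcal L}}
\def\cR{{\mathcal R}} \def\cX{{\mathcal X}}
\def\bR{{\mathbf R}} \def\bN{{\mathbf N}} \def\bY{{\mathbf Y}}
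\def\bF{{\mathbf F}}
\def\As{A_{\mathrm{sym}}}
\def\wA{\widetilde A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Homogeneous regularizations of singular perturbations]
{On Homogeneous Regularizations of Singular Perturbations of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singular perturbations of a nonnegative self-adjoint operator $A_0$ are
considered when $A_0$ is $p(t)$-homogeneous, $p\not\equiv1$, with respect to a
family $\sU$ of unitary operators and the space $\cX$ of singular elements is
invariant under $\sU$. A necessary and sufficient condition is found for the
existence of exactly one homogeneous admissible regularization, with no
restriction on $\sU$ or on $\dim\cX$. In finite rank the condition is the
absence of resonances. Thus two of the three hypotheses in the uniqueness
theorem of Hassi and Kuzhel can be deleted, and the third is necessary. In the
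resonant case existence is decided by explicit trace identities. In arbitrary
rank the negative spectrum of a homogeneous regularization is counted by a
Fredholm index of the symmetry, and the nonnegative regularizations are
parametrized by the invariant complements of a subspace. The results are
applied to Schr\"odinger operators in $L_2(\dR^3)$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an unbounded self-adjoint operator $A_0\ge0$ in a separable Hilbert
space $\sH$, together with its scale
$\sH_2\subset\sH_1\subset\sH\subset\sH_{-1}\subset\sH_{-2}$, where
$\sH_k=\sH_k(A_0)$ carries the norm $\|u\|_k=\|(A_0+I)^{k/2}u\|$. If
$\dA_0:\sH\to\sH_{-2}$ is the continuous extension of $A_0$, then every
$\psi\in\sH_{-2}$ acts on $\cD(A_0)$ by
\[
 \langle\psi,u\rangle=((A_0+I)u,h_\psi),\qquad h_\psi=(\dA_0+I)^{-1}\psi .
\]
The regularization of a formal expression
\begin{equation}\label{formal}
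 A_0+\sum_{i,j}b_{ij}\langle\psi_j,\cdot\rangle\psi_i
\end{equation}
depends only on the closed span $\cX$ of the elements $\psi_j$. Here
$\cX\ne\{0\}$ may be any closed subspace of $\sH_{-2}$ with
$\cX\cap\sH=\{0\}$. Its dimension, finite or infinite, is called the rank. The
restriction $\As$ of $A_0$ to the common kernel of the functionals
$\psi\in\cX$ is closed, densely defined and symmetric, and
\[
 \cD(\As^*)=\cD(A_0)\dotplus\cH,\qquad
 \cH=\ker(\As^*+I)=\{h_\psi:\psi\in\cX\}.
\]

In the scheme of Albeverio and Kurasov \cite{AK}, one gives a meaning to
\eqref{formal} by extending the functionals to $\cD(\As^*)$. The extension is
fixed by a bounded self-adjoint operator $\bR$ in the Hilbert space $\cX$:
\[
 \langle\phi^{\mathrm{ex}},u+h_\psi\rangle
 =\langle\phi,u\rangle+(\bR\psi,\phi)_{-2},
 \qquad u\in\cD(A_0),\quad \phi,\psi\in\cX .
\]
The restriction $\wA_\bR$ of $\As^*$ to the common kernel of the extended
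functionals is self-adjoint and transversal to $A_0$, that is,
$\cD(\wA_\bR)+\cD(A_0)=\cD(\As^*)$. Every self-adjoint extension of $\As$
transversal to $A_0$ comes from exactly one $\bR$.

\begin{definition}[cf. \cite{AK,HK}]
The operator $\wA_\bR$ is admissible if $(\bR\psi,\psi)_{-2}=\|\psi\|_{-1}^2$
for all $\psi\in\cX\cap\sH_{-1}$.
\end{definition}

This says that a functional $\psi\in\cX\cap\sH_{-1}$ keeps its natural values
on $\cD(\As^*)\cap\sH_1$. In general it leaves much freedom, which one tries to
remove by symmetry. Let $\sU=\{U_t\}_{t\in\sT}$ be a family of unitary
operators in $\sH$ that is closed under taking adjoints.

\begin{definition}[\cite{HK}]
An operator $A$ is $p(t)$-homogeneous, or briefly homogeneous, if
$U_tA=p(t)AU_t$ for all $t\in\sT$, where $p$ is a given real function.
\end{definition}

It is assumed that $A_0$ is homogeneous and that $\cX$ is invariant under the
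continuous extensions $\dU_t$ of $U_t$ to $\sH_{-2}$. The problem is to decide
when there is a homogeneous admissible operator, and when there is exactly one.
The case $p\equiv1$ is elementary (Remark~\ref{pone}) and is excluded
elsewhere.

Hassi and Kuzhel \cite{HK} studied this problem when $\cX$ has a finite basis
of $\xi_j(t)$-invariant elements, $\dU_t\psi_j=\xi_j(t)\psi_j$ with real
$\xi_j(t)$. Their Theorem~4.14 gives existence and uniqueness under three
hypotheses. The Friedrichs extension $A_F$ and the Krein--von Neumann extension
$A_N$ of $\As$ must be transversal, a suitable auxiliary restriction of $A_F$
must be homogeneous, and
\begin{equation}\label{nonres}
 \xi_i\xi_j\not\equiv p\qquad\text{for all } i,j .
\end{equation}
Their Theorem~4.13 is a variant for $\cX\cap\sH_{-1}=\{0\}$, and their
Proposition~4.17 treats rank one.

It is shown below that \eqref{nonres} alone is necessary and sufficient
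(Corollary~\ref{diag}). No basis of invariant elements is needed, and the
operators $U_t$ need not commute: in finite rank there is exactly one
homogeneous admissible operator if and only if no nonzero Hermitian form $\Phi$
on $\cX$ satisfies $\Phi(\dU_t\psi,\dU_t\phi)=p(t)\Phi(\psi,\phi)$ for all $t$.
When such forms exist, finitely many trace identities decide whether there are
no homogeneous admissible operators or an affine space of them
(Theorem~\ref{finite}).

In infinite rank this alternative is false (Example~\ref{noalt}), and
homogeneous admissible operators can be unbounded below
(Example~\ref{shift}). What replaces it is an index formula. Fix $t_0$ with
$q=p(t_0)>1$ and let $T$ be the restriction of $q^{-1/2}\dU_{t_0}$ to $\cX$.
Then every homogeneous admissible operator $\wA$ satisfies
\begin{equation}\label{index}
 \dim E_{\wA}\bigl((-q,-1]\bigr)\sH=\codim\cR(T-\zeta I),\qquad |\zeta|=1
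\end{equation}
(Theorem~\ref{indexthm}). This leads to the main result, Theorem~\ref{main}:
\emph{in any rank, there is exactly one homogeneous admissible operator if and
only if $T$ has no spectrum on the unit circle and $\cD[A_0]/\cD[A_F]$ has
exactly one $\sU$-invariant closed complement in $\cD[A_N]/\cD[A_F]$.} All
nonnegative homogeneous admissible operators are parametrized by such
complements. Every pair consisting of a bounded operator and an invariant
subspace occurs in this way, so the criterion cannot be simplified in general
(Proposition~\ref{universal}). For the operators that are unbounded below, only
an analytic existence criterion is obtained (Remark~\ref{dual}).

The proofs rest on a spectral test for extremality of homogeneous extensions
(Theorem~\ref{test}). It also describes all homogeneous self-adjoint extensions
of $\As$ when $\sigma(T)$ is countable, in particular in finite rank
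(Theorem~\ref{all}).

The classification of invariant extensions was posed as a problem in
\cite{MT2}, where they are studied as fixed points of a group action. Defect
numbers $(1,1)$ are treated in \cite{HK,BBNV,MT2}, and a functional equation
for the resolvents of scale-invariant extensions is given in \cite{BBUV}. The
closest later work is that of Krainer \cite{Kr}. For finite defect numbers and
a strongly continuous one-parameter group, he describes extensions through the
induced action on $\cD(\As^*)/\cD(\As)$, and determines $A_F$ and $A_N$ under a
sign condition. In that setting Theorem~\ref{all} is close to his results, and
the same induced action is used here. Fischbacher, Rosenzweig and Stanfill
\cite{FRS} characterize the invariant nonnegative extensions of strictly
positive operators and construct such extensions from invariant subspaces. A
homogeneous operator with $p\not\equiv1$ is never strictly positive. Among the
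tools below, the passage to fibers over the circle is the standard one for
shift-invariant subspaces \cite{He}, and the lower bound in
Theorem~\ref{system} is the usual first step of inertia theorems \cite{DK}.

The symbols $\cD(A)$, $\cR(A)$ and $\sigma(A)$ have their usual meaning. For
self-adjoint $A$ the spectral measure is $E_A$, and for $A\ge0$ the closed form
is $A[\cdot,\cdot]$, with domain $\cD[A]$. The unit circle is $\dT$. Dimensions
take values in $\{0,1,\dots,\infty\}$. Results of \cite{HK} are numbered as in
the arXiv version.

\section{Preliminaries on extensions and symmetries}

\subsection{Boundary values.}
Put $[f,g]=(\As^*f,g)-(f,\As^*g)$. This form is nondegenerate on the Hilbert
space $\cB=\cD(\As^*)/\cD(\As)$ with the quotient graph norm. An extension
$\As\subset A\subset\As^*$ is self-adjoint exactly when
$\cB_A=\cD(A)/\cD(\As)$ is its own orthogonal companion for $[\cdot,\cdot]$.
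Two self-adjoint extensions are transversal exactly when
$\cB=\cB_A\dotplus\cB_{A'}$. For $f=u+h_\psi$, $u\in\cD(A_0)$, define
$\Gamma_0f,\Gamma_1f\in\cX$ by
\[
 \Gamma_0f=\psi,\qquad (\Gamma_1f,\phi)_{-2}=\langle\phi,u\rangle,
 \quad\phi\in\cX .
\]
Then $(\cX,\Gamma_0,\Gamma_1)$ is a boundary triplet. In particular,
$(\Gamma_0,\Gamma_1)$ induces an isomorphism of $\cB$ onto $\cX\oplus\cX$, and
$\cD(\wA_\bR)=\ker(\Gamma_1+\bR\Gamma_0)$. See \cite{BHS} for these standard
facts.

Every nonnegative self-adjoint extension $A$ of $\As$ satisfies Krein's
inequalities \cite{Krein}
\begin{equation}\label{krein}
 (A_F+I)^{-1}\le(A+I)^{-1}\le(A_N+I)^{-1}.
\end{equation}
A self-adjoint extension $A$ is called \emph{extremal} if $A\ge0$ and
$\inf_{u\in\cD(\As)}(A(f-u),f-u)=0$ for every $f\in\cD(A)$. Give $\cD[A_N]$ the
norm $(A_N[f,f]+\|f\|^2)^{1/2}$. The closure of $\cD(\As)$ in this space is
$\cD[A_F]$. Put
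\[
 \cK=\cD[A_N]/\cD[A_F].
\]
For a closed subspace $\cL\subset\cK$, let $A_\cL$ be the self-adjoint operator
whose form is the restriction of $A_N[\cdot,\cdot]$ to the preimage of $\cL$.
By \cite{AHSS}, the map $\cL\mapsto A_\cL$ is a bijection onto the set of
extremal extensions of $\As$.

\subsection{The action of $\sU$.}
Since $0\ne A_0\ge0$, the number $p(t)$ is positive and is determined by $U_t$.
Nothing changes if $\sU$ is replaced by the group it generates. So $\sT$ is
taken to be a group, $U_{st}=U_sU_t$, and $p$ is a homomorphism. Put
\[
 V_t=p(t)^{1/2}U_t,\qquad T_t=p(t)^{-1/2}\dU_t\upharpoonright\cX ,
\]
and write $U,V,T$ for these operators at the fixed element $t_0$ with
$q=p(t_0)>1$. One has
\begin{equation}\label{duality}
 \langle T_t\psi,V_tu\rangle=\langle\psi,u\rangle,\qquad
 \psi\in\cX,\quad u\in\cD(A_0).
\end{equation}
Hence $\As$ and $\As^*$ are homogeneous, $[V_tf,V_tg]=[f,g]$, and a
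restriction of $\As^*$ is homogeneous if and only if its domain is invariant
under all $V_t$. The extensions $A_F$ and $A_N$ are homogeneous; see
\cite[Lemma 4.4]{HK} or \cite{MT1}. Consequently $\sU$ acts on $\cK$, and
$A_\cL$ is homogeneous if and only if $\cL$ is $\sU$-invariant.

For $\psi\in\cX$ let
$d\mu_\psi(\lambda)=(\lambda+1)^2\,d(E_{A_0}(\lambda)h_\psi,h_\psi)$, so that
$\|\psi\|_{-k}^2=\int(\lambda+1)^{-k}d\mu_\psi$. For $s>0$ define a bounded
self-adjoint operator $\bN(s)$ in $\cX$ by
\begin{equation}\label{N}
\begin{split}
 (\bN(s)\psi,\psi)_{-2}
 &=(1-s)\bigl((\dA_0+sI)^{-1}\psi,h_\psi\bigr)\\
 &=\int\Bigl(\frac1{\lambda+s}-\frac1{\lambda+1}\Bigr)d\mu_\psi(\lambda).
\end{split}
\end{equation}
It is the value at $-s$ of the Weyl function of the triplet.

\begin{lemma}\label{law}
For all $t\in\sT$ and $\psi\in\cX$,
\begin{gather}
 h_{T_t\psi}=V_t(\dA_0+p(t)I)^{-1}\psi,\label{hT}\\
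 \Gamma_0V_t=T_t\Gamma_0,\qquad
 T_t^*\Gamma_1V_t=\Gamma_1-\bN(p(t))\Gamma_0.\label{triang}
\end{gather}
\end{lemma}

\begin{proof}
Write $p=p(t)$. The identity
$U_t(\dA_0+pI)^{-1}=p^{-1}(\dA_0+I)^{-1}\dU_t$ gives \eqref{hT}. On $\cD(A_0)$
the relations \eqref{triang} follow from \eqref{duality}. For
\[
 f=(\dA_0+pI)^{-1}\psi=h_\psi+(1-p)(A_0+pI)^{-1}h_\psi
\]
one has $\Gamma_0f=\psi$ and $\Gamma_1f=\bN(p)\psi$, while \eqref{hT} gives
$\Gamma_0V_tf=T_t\psi$ and $\Gamma_1V_tf=0$. So \eqref{triang} holds for these
$f$ too. Together with $\cD(A_0)$ they span $\cD(\As^*)$.
\end{proof}

It follows from \eqref{hT} that
\begin{equation}\label{normT}
 \|T_t\psi\|_{-2}^2=\int\frac{p(t)\,d\mu_\psi(\lambda)}{(\lambda+p(t))^2}.
\end{equation}

The first assertion of the next theorem is the coordinate-free form of
\cite[Corollary 4.10]{HK}. The second shows that admissibility never has to be
checked.

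\begin{theorem}\label{system}
The operator $\wA_\bR$ is homogeneous if and only if
\begin{equation}\label{stein}
 T_t^*\bR T_t-\bR=\bN(p(t)),\qquad t\in\sT .
\end{equation}
In this case $\wA_\bR$ is admissible, and $T-\zeta I$ is injective with closed
range for every $\zeta\in\dT$.
\end{theorem}

\begin{proof}
Put $\alpha_t(\bR)=T_t^*\bR T_t-\bN(p(t))$. By \eqref{triang},
\[
 T_t^*(\Gamma_1+\bR\Gamma_0)V_t=\Gamma_1+\alpha_t(\bR)\Gamma_0 ,
\]
so that $V_t^{-1}\cD(\wA_\bR)=\cD(\wA_{\alpha_t(\bR)})$. This proves the first
assertion. It also shows that $\alpha_{st}=\alpha_t\circ\alpha_s$.

Let $\bR$ satisfy \eqref{stein} and let $\psi\in\cX\cap\sH_{-1}$. Taking
$t=t_0^n$ gives
\[
 (\bR\psi,\psi)_{-2}-\|\psi\|_{-1}^2
 =(\bR T^n\psi,T^n\psi)_{-2}-\int\frac{d\mu_\psi(\lambda)}{\lambda+q^n}.
\]
The integral tends to $0$ as $n\to\infty$ by dominated convergence, and by
\eqref{normT} it majorizes $\|T^n\psi\|_{-2}^2$. Hence the left side is zero,
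and $\wA_\bR$ is admissible.

Finally, \eqref{N} gives $-\bN(q)\ge(1-q^{-1})I$. So for a unit vector
$\psi\in\cX$,
\[
 1-q^{-1}\le(\bR\zeta\psi,\zeta\psi)_{-2}-(\bR T\psi,T\psi)_{-2}
 \le\|\bR\|(1+\|T\|)\,\|(T-\zeta I)\psi\|_{-2}.\qedhere
\]
\end{proof}

\begin{remark}\label{pone}
If $p\equiv1$, the operators $T_t$ are unitary and \eqref{stein} says that
$\bR$ commutes with them. By the closed graph theorem, admissible operators
exist if and only if $\cX'=\cX\cap\sH_{-1}$ is closed in $\cX$. In that case
let $\bR'$ represent the form $\|\psi\|_{-1}^2$ on $\cX'$. Then $\bR'\oplus cI$
gives a homogeneous admissible operator for every real $c$. So there is exactly
one if and only if $\cX\subset\sH_{-1}$.
\end{remark}

\section{Homogeneous self-adjoint extensions}

In this section $A$ is any homogeneous self-adjoint extension of $\As$. It is
not assumed to be semibounded. Let $W$ be the operator induced by $V$ in $\cB$,
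and put
\[
 W_A=W\upharpoonright\cB_A,\qquad
 n_A(\zeta)=\codim\overline{\cR(W_A-\zeta I)},\qquad
 d(A)=\dim E_A\bigl((-q,-1]\bigr)\sH .
\]
Thus $n_A(\zeta)$ is the dimension of the space of continuous linear
functionals $\ell$ on $\cD(A)$ that vanish on $\cD(\As)$ and satisfy
$\ell\circ V=\zeta\ell$. Since $UE_A(q\Omega)=E_A(\Omega)U$ for Borel sets
$\Omega$, the operator $A$ is nonnegative if $d(A)=0$ and is unbounded below
otherwise.

\subsection{A discrete Mellin transform.}
Let $\Delta=\{\lambda\in\dR:1\le|\lambda|<q\}$ and
$\sF=E_A(\Delta)\sH=\sF_+\oplus\sF_-$, where $\sF_\pm$ correspond to the
positive and negative parts of $\Delta$. Let $P_\pm$ be the projections of
$\sF$ onto $\sF_\pm$. Note that $\dim\sF_-=d(A)$. The spaces
$U^{-n}\sF=E_A(q^n\Delta)\sH$, $n\in\dZ$, decompose $\sH\ominus\ker A$
orthogonally. Therefore
\[
 x\mapsto\sum_{n\in\dZ}\zeta^{-n}E_A(\Delta)U^nx
\]
is a unitary map of $\sH\ominus\ker A$ onto $L_2(\dT,\sF)$. For $u\in\cD(A)$
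let $\widehat u$ be the image of $|A|^{1/2}u$. Its coefficients satisfy
\[
 \|E_A(\Delta)U^n|A|^{1/2}u\|^2
 =\int_{q^n\Delta}|\lambda|\,d(E_A(\lambda)u,u)
 \le q^{1-|n|}(\|u\|^2+\|Au\|^2).
\]
So $\widehat u$ is continuous on $\dT$, and each map $u\mapsto\widehat u(\zeta)$
is continuous in the graph norm. Since $|A|^{1/2}V_t=U_t|A|^{1/2}$, one has
\begin{equation}\label{mellin}
 \widehat{Vu}(\zeta)=\zeta\widehat u(\zeta),\qquad
 (Au,u)=\int_\dT\bigl(\|P_+\widehat u\|^2-\|P_-\widehat u\|^2\bigr)
 \frac{|d\zeta|}{2\pi}.
\end{equation}
Put $\sM_\zeta=\{\widehat u(\zeta):u\in\cD(\As)\}$, and let $\sN_\zeta$ be its
orthogonal complement in $\sF$.

\begin{lemma}\label{eigen}
Let $\zeta\in\dT$. The continuous linear functionals $\ell$ on $\cD(A)$ with
$\ell\circ V=\zeta\ell$ are exactly the functionals
$\ell_f(u)=(\widehat u(\zeta),f)$, $f\in\sF$, and $f$ is unique. In particular,
$n_A(\zeta)=\dim\sN_\zeta$.
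\end{lemma}

\begin{proof}
Each $\ell_f$ has the stated property by \eqref{mellin}. For $u\in\sF$ the
function $\widehat u$ is the constant $|A|^{1/2}u$. Hence, given $\ell$, there
is a unique $f\in\sF$ with $\ell=\ell_f$ on $\sF$. The difference $\ell-\ell_f$
then vanishes on every $V^n\sF$. Both functionals vanish on $\ker A$, because
$V^{-n}u\to0$ in the graph norm for $u\in\ker A$. These subspaces span a core
of $A$, so $\ell=\ell_f$. Finally, $\ell_f$ vanishes on $\cD(\As)$ if and only
if $f\in\sN_\zeta$.
\end{proof}

\subsection{Negative spectrum and extremality.}
Let $\sM$ be the closure of $|A|^{1/2}\cD(\As)$ in $\sH$. Then
\begin{equation}\label{extr}
 A\ \text{is extremal}\iff\sM=\sH\ominus\ker A .
\end{equation}
For $A\ge0$ this restates the definition. Moreover, the right side implies
$A\ge0$, since it makes every number $(Af,f)$ a limit of numbers
$(\As u,u)\ge0$.

\begin{theorem}\label{test}
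Let $A$ be a homogeneous self-adjoint extension of $\As$. Then:
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item $d(A)\le n_A(\zeta)$ for every $\zeta\in\dT$;
\item $A$ is extremal if and only if $n_A(\zeta)=0$ for almost every
$\zeta\in\dT$;
\item if $A$ is transversal to some homogeneous self-adjoint extension $A'$,
then $d(A)=n_A(\zeta)$ for every $\zeta\in\dT$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $u\in\cD(\As)$ and let $c$ be a polynomial. Then $c(V)u\in\cD(\As)$, so
$\As\ge0$ and \eqref{mellin} give
\[
 \int_\dT|c|^2\bigl(\|P_+\widehat u\|^2-\|P_-\widehat u\|^2\bigr)|d\zeta|\ge0 .
\]
Let $|c|^2$ run through the Fej\'er kernels centered at a given point $\zeta$.
As $\widehat u$ is continuous, one gets
$\|P_-\widehat u(\zeta)\|\le\|P_+\widehat u(\zeta)\|$. Hence there is a
contraction $K:\sF_+\to\sF_-$ with $KP_+x=P_-x$ for all $x\in\sM_\zeta$. The
map $f\mapsto f-K^*f$ sends $\sF_-$ injectively into $\sN_\zeta$, and
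Lemma~\ref{eigen} gives (i).

(ii) By \eqref{extr}, $A$ is extremal if and only if the functions
$\widehat u$, $u\in\cD(\As)$, are dense in $L_2(\dT,\sF)$. If they are dense,
every constant function is an almost everywhere limit of a sequence of them.
Applying this to a countable dense subset of $\sF$ shows that $\sM_\zeta$ is
dense in $\sF$ for almost every $\zeta$.

Conversely, let $\sN_\zeta=\{0\}$ almost everywhere, and let
$F\in L_2(\dT,\sF)$ be orthogonal to all these functions. Replacing $u$ by
$V^nu$ shows that all Fourier coefficients of $(\widehat u(\zeta),F(\zeta))$
vanish. So this function is zero almost everywhere. Let $u$ run through a
countable subset of $\cD(\As)$ that is dense in the graph norm. Then
$F(\zeta)\in\sN_\zeta$ almost everywhere, and $F=0$.

(iii) It suffices to prove $\sN_\zeta\cap\sF_+=\{0\}$. Indeed, $P_-$ is then
injective on $\sN_\zeta$, which gives the inequality opposite to (i).

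Let $f\in\sN_\zeta\cap\sF_+$ and $\ell=\ell_f$. Since $\ell$ vanishes on
$\cD(\As)=\cD(A)\cap\cD(A')$, it extends to $\cD(\As^*)=\cD(A)+\cD(A')$ by
putting $\ell=0$ on $\cD(A')$. As $A'$ is homogeneous, the extension still
satisfies $\ell\circ V=\zeta\ell$. For nonreal $z$ define $g_z\in\sH$ by
\[
 \ell(u)=((A-\bar zI)u,g_z),\qquad u\in\cD(A).
\]
Then $g_z\in\ker(\As^*-zI)$ and $g_w-g_z=(w-z)(A-wI)^{-1}g_z\in\cD(A)$. For
$u\in\cD(A)$,
\[
\begin{split}
 ((A-\bar zI)Vu,Vg_{qz})&=((A-q\bar zI)u,g_{qz})=\ell(u)\\
 &=\bar\zeta\,\ell(Vu)=((A-\bar zI)Vu,\zeta g_z).
\end{split}
\]
Thus $Vg_{qz}=\zeta g_z$. Applying the extended functional gives
$\ell(g_{qz})=\ell(g_z)$. With $z=i$ one obtains
\[
\begin{split}
 0=\operatorname{Re}\ell(g_{qi}-g_i)
 &=\operatorname{Re}\int\frac{i(q-1)(\lambda+i)}{\lambda-qi}\,
   d(E_A(\lambda)g_i,g_i)\\
 &=-(q^2-1)\int\frac{\lambda}{\lambda^2+q^2}\,d(E_A(\lambda)g_i,g_i).
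\end{split}
\]
Since $f\in\sF_+$, the functional $\ell$ vanishes on
$\cD(A)\cap E_A((-\infty,0])\sH$. Hence $g_i\in E_A((0,\infty))\sH$, and the
last identity forces $g_i=0$. So $\ell=0$ and $f=0$.
\end{proof}

\begin{theorem}\label{all}
Let $\Sigma=\sigma(T)\cup\sigma((T^*)^{-1})$, and suppose that almost every
point of $\dT$ lies in the unbounded component of $\mathbb C\setminus\Sigma$.
This holds if $\sigma(T)$ is countable, in particular if $\dim\cX<\infty$. Then
the homogeneous self-adjoint extensions of $\As$ are exactly the operators
$A_\cL$, where $\cL$ is a closed $\sU$-invariant subspace of $\cK$.
\end{theorem}

\begin{proof}
By \eqref{triang}, $W$ is similar to a triangular block operator with diagonal
entries $T$ and $(T^*)^{-1}$. Hence $\sigma(W)\subset\Sigma$. For $\zeta$ in
the unbounded component of $\mathbb C\setminus\Sigma$, the resolvent
$(W-\zeta I)^{-1}$ preserves every closed $W$-invariant subspace. This follows
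from the Neumann series and analytic continuation. So if $A$ is a homogeneous
self-adjoint extension, then $n_A(\zeta)=0$ for such $\zeta$. By
Theorem~\ref{test}(ii), $A$ is extremal. It remains to recall that $A_\cL$ is
homogeneous exactly when $\cL$ is invariant.
\end{proof}

\section{Existence and uniqueness of homogeneous admissible operators}

By Theorem~\ref{system}, the homogeneous admissible operators are precisely the
homogeneous self-adjoint extensions transversal to $A_0$.

\subsection{Perturbations of arbitrary rank.}

\begin{lemma}\label{transv}
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item If two nonnegative self-adjoint extensions of $\As$ are transversal, then
so are $A_F$ and $A_N$.
\item If $\sigma(T)\cap\dT=\emptyset$, then $A_0$ is extremal, and $A_F$ and
$A_N$ are transversal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is well known. Two nonnegative self-adjoint extensions $A,A'$ are
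transversal exactly when $D=(A+I)^{-1}-(A'+I)^{-1}$ has range $\cH$. Put
$C=(A_N+I)^{-1}-(A_F+I)^{-1}$, which vanishes on $\cH^\perp$. By \eqref{krein},
$-C\le D\le C$, so $D=C^{1/2}BC^{1/2}$ with a contraction $B$. If $\cR(D)=\cH$,
then $C^{1/2}$ maps $\cH$ onto $\cH$, and so does $C$.

(ii) By \eqref{triang}, $W_{A_0}$ is similar to $(T^*)^{-1}$. So $A_0$ is
extremal by Theorem~\ref{test}(ii). Also $\sigma(W)\cap\dT=\emptyset$. Let
$\cB=\cB_+\dotplus\cB_-$ be the Riesz decomposition in which $W^{\pm n}\to0$ on
$\cB_\pm$ as $n\to\infty$. The invariant form $[\cdot,\cdot]$ vanishes on each
summand. Since it is nondegenerate, each summand is its own orthogonal
companion. Thus $\cB_\pm$ define two transversal self-adjoint extensions,
homogeneous with respect to the group $\{U^n\}$. Theorem~\ref{test}(i), applied
to this group, shows that both are nonnegative. Now use (i).
\end{proof}

\begin{theorem}\label{indexthm}
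Let $\wA$ be a homogeneous admissible operator. Then $A_0$ is extremal, the
index formula \eqref{index} holds, and the following statements are equivalent:
\begin{enumerate}
\def\labelenumi{\rm (\alph{enumi})}
\item $\wA\ge0$;
\item $\wA$ is extremal;
\item $\sigma(T)\cap\dT=\emptyset$;
\item $A_F$ and $A_N$ are transversal.
\end{enumerate}
If they fail, there is a continuum of homogeneous admissible operators.
\end{theorem}

\begin{proof}
Theorem~\ref{test}(iii) applies to both $A_0$ and $\wA$. It gives
$n_{A_0}\equiv0$, so $A_0$ is extremal. It also gives $n_{\wA}\equiv d(\wA)$.
The map $\Gamma_0$ induces an isomorphism of $\cB_{\wA}$ onto $\cX$ that
intertwines $W_{\wA}$ and $T$. Since $T-\zeta I$ is injective with closed
range, this proves \eqref{index} and the equivalence of (a) and (c). The
equivalence of (a) and (b) follows from Theorem~\ref{test}(ii), and (a) implies
(d) by Lemma~\ref{transv}(i).

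Assume (d) and let $\zeta\in\dT$. By Theorem~\ref{test}(iii), the operators
$W_{A_F}-\zeta I$ and $W_{A_N}-\zeta I$ have dense ranges. Hence $W-\zeta I$
has dense range in $\cB$. The decomposition $\cB=\cB_{A_0}\dotplus\cB_{\wA}$ is
$W$-invariant, so $W_{\wA}-\zeta I$ also has dense range. Thus $d(\wA)=0$,
which is (a).

Finally, suppose that $\wA=\wA_\bR$ is not extremal. With $\sM$ formed for
$A=\wA$, consider the quadratic form
\[
 \Phi(u)=\operatorname{dist}\bigl(|\wA|^{1/2}u,\sM\bigr)^2,\qquad u\in\cD(\wA).
\]
It is bounded in the graph norm, vanishes on $\cD(\As)$, and is nonzero by
\eqref{extr}. Since $|\wA|^{1/2}V_t=U_t|\wA|^{1/2}$, one has $U_t\sM=\sM$ and
$\Phi(V_tu)=\Phi(u)$ for all $t$. Therefore
$\Phi(u)=(\bF\Gamma_0u,\Gamma_0u)_{-2}$, where $\bF\ne0$ is bounded and
self-adjoint and $T_t^*\bF T_t=\bF$. All operators $\bR+c\bF$, $c\in\dR$, solve
\eqref{stein}.
\end{proof}

\begin{theorem}\label{main}
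Let $\dim\cX\le\infty$.
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item Suppose that $A_F$ and $A_N$ are transversal and that $A_0$ is extremal,
$A_0=A_{\cL_0}$. This is the case if $\sigma(T)\cap\dT=\emptyset$. Then the
homogeneous admissible operators are exactly the operators $A_\cL$, where $\cL$
is a closed $\sU$-invariant subspace with $\cK=\cL_0\dotplus\cL$.
\item In every other case there is either no homogeneous admissible operator or
a continuum of them, and none is bounded below.
\item There is exactly one homogeneous admissible operator if and only if
$\sigma(T)\cap\dT=\emptyset$ and $\cL_0=\cD[A_0]/\cD[A_F]$ has exactly one
closed $\sU$-invariant complement in $\cK$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The second sentence is Lemma~\ref{transv}(ii). By Theorem~\ref{indexthm},
every homogeneous admissible operator is extremal, so it equals $A_\cL$ with an
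invariant $\cL$. It remains to show that $A_\cL$ is transversal to $A_{\cL_0}$
if and only if $\cK=\cL_0\dotplus\cL$.

Transversality of $A_F$ and $A_N$ gives $\cD(\As^*)\subset\cD[A_N]$. A vector
$g\in\cD[A_N]$ is orthogonal to $\cD[A_F]$ in this space exactly when
$((\As+I)u,g)=0$ for all $u\in\cD(\As)$. So $\cK$ can be identified with $\cH$,
equipped with the inner product of $\cD[A_N]$. Let
$\Lambda_0:\cD[A_N]\to\cK$ be the orthogonal projection. For $f\in\cD(\As^*)$
define $\Lambda_1f\in\cK$ by
\[
 (\As^*f,g)-A_N[f,g]=(\Lambda_1f,\Lambda_0g)_\cK,\qquad g\in\cD[A_N].
\]
This is possible because the left side is continuous in $g$ and vanishes for
$g\in\cD(\As)$.

The map $\Lambda=(\Lambda_0,\Lambda_1)$ sends $h\in\cH$ to $(h,-h)$. It sends
$\cD(A_N)$ onto $\cK\oplus\{0\}$, because $\Lambda_0$ vanishes on $\cD(A_F)$
and $\cD(A_F)+\cD(A_N)=\cD(\As^*)$. Hence $\Lambda$ maps $\cD(\As^*)$ onto
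$\cK\oplus\cK$. By the first representation theorem,
$\cD(A_\cL)=\Lambda^{-1}(\cL\oplus\cL^\perp)$. So $A_\cL$ and $A_{\cL_0}$ are
transversal if and only if
\[
 \cL_0+\cL=\cK\quad\text{and}\quad\cL_0^\perp+\cL^\perp=\cK .
\]
The second equality implies $\cL_0\cap\cL=\{0\}$. Conversely, if
$\cK=\cL_0\dotplus\cL$, the adjoint of the associated bounded projection gives
the second equality.

(ii) If a homogeneous admissible operator exists, then $A_0$ is extremal by
Theorem~\ref{indexthm}. So outside case (i), $A_F$ and $A_N$ are not
transversal, and the same theorem gives both claims.

(iii) By Theorem~\ref{indexthm}, existence and uniqueness imply
$\sigma(T)\cap\dT=\emptyset$. Under this condition (i) applies.
\end{proof}

\begin{remark}\label{dual}
No geometric parametrization is claimed in case (ii). Existence there, as in
all cases, is equivalent to the solvability of \eqref{stein}. By the
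Hahn--Banach theorem and trace duality, this holds if and only if there is a
constant $C$ with
\[
 \Bigl|\sum_k\tr\bigl(\bN(p(t_k))\bY_k\bigr)\Bigr|
 \le C\,\tr\Bigl|\sum_k\bigl(T_{t_k}\bY_kT_{t_k}^*-\bY_k\bigr)\Bigr|
\]
for all finite collections of $t_k\in\sT$ and self-adjoint finite rank
operators $\bY_k$ in $\cX$.
\end{remark}

\subsection{The case of finite rank.}
Let $\dim\cX<\infty$. Introduce two real spaces of self-adjoint operators in
$\cX$:
\[
 \sR=\{\bF:\ T_t^*\bF T_t=\bF\ \ \forall t\in\sT\},\qquad
 \sR_*=\{\bY:\ T_t\bY T_t^*=\bY\ \ \forall t\in\sT\}.
\]
The nonzero elements of $\sR$ will be called \emph{resonances}. They represent
the Hermitian forms on $\cX$ that each $\dU_t$ multiplies by $p(t)$.

\begin{theorem}\label{finite}
Let $\dim\cX<\infty$. Then $\dim\sR=\dim\sR_*$, and a homogeneous admissible
operator exists if and only if
\begin{equation}\label{anomaly}
 \tr(\bN(q)\bY)=0\qquad\text{for all }\bY\in\sR_* .
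\end{equation}
In this case the corresponding operators $\bR$ form a translate of $\sR$, all
homogeneous admissible operators are extremal, and $A_F$ and $A_N$ are
transversal. In particular, there is exactly one homogeneous admissible
operator if and only if there are no resonances.
\end{theorem}

\begin{proof}
One has to find the common fixed points of the affine maps $\alpha_t$ from the
proof of Theorem~\ref{system}. The first step is a reduction to an abelian
group. For $t$ in the normal subgroup $\ker p$, the operator $T_t$ is unitary
by \eqref{normT}, and $\bN(p(t))=0$. So the fixed point set of $\ker p$ is the
real space $\sW$ of self-adjoint operators commuting with these $T_t$. It
contains $\sR$, $\sR_*$ and all solutions of \eqref{stein}. By normality, $\sW$
is invariant under every $\alpha_t$, and the restriction depends only on
$s=p(t)$. Thus the abelian group $\Pi=p(\sT)$ acts on $\sW$ by affine maps
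\[
 \bR\mapsto\rho_s\bR-\bN(s),\qquad\rho_{p(t)}\bR=T_t^*\bR T_t .
\]

Repeated use of Fitting's decomposition for the commuting maps $\rho_s-I$ gives
an invariant decomposition $\sW=\sW_0\dotplus\sW_1\dotplus\dots\dotplus\sW_l$.
Here every $\rho_s-I$ is nilpotent on $\sW_0$, and on each $\sW_k$, $k\ge1$,
some $\rho_s-I$ is invertible. The affine action splits accordingly. On
$\sW_k$, $k\ge1$, one of the affine maps has a unique fixed point. By
commutativity that point is fixed by all of them.

Let $\bN_0(s)$ be the component of $\bN(s)$ in $\sW_0$. The linear maps
\[
 \beta_s(\bR,c)=(\rho_s\bR-c\bN_0(s),c)
\]
form a unipotent representation of $\Pi$ in $\sW_0\oplus\dR$. So $\log\beta_s$
is a fixed polynomial in $\beta_s-I$, and it is an additive function on $\Pi$.
By \eqref{N} and \eqref{normT} it is bounded on $\Pi\cap[1,q]$. Put
$L=\log\beta_q$. The additive function $\log\beta_s-(\log_qs)L$ vanishes at
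$q$. It is therefore bounded on all of $\Pi$, and hence it is zero. Thus
$\beta_s=\exp((\log_qs)L)$. Since $\beta_q-I$ is $L$ times an invertible
polynomial in $L$, it follows that
\[
 \beta_s-I=(\beta_q-I)Q_s(L)
\]
with a polynomial $Q_s$. So every vector fixed by $\beta_q$ is fixed by all
$\beta_s$, and $(\rho_s-I)\sW_0\subset(\rho_q-I)\sW_0$.

Consequently \eqref{stein} is solvable if and only if
$\bN_0(q)\in(\rho_q-I)\sW_0$, and $\sR=\sW_0\cap\ker(\rho_q-I)$. Moreover, a
linear functional on $\sW$ is invariant under all $\rho_s$ if and only if it
vanishes on $(\rho_q-I)\sW_0$ and on $\sW_1,\dots,\sW_l$. So the invariant
functionals form a space of dimension $\dim\sR$, and \eqref{stein} is solvable
if and only if all of them annihilate $\bN(q)$.

The map $\bY\mapsto T_t\bY T_t^*$ preserves $\sW$, again by normality. It is
the adjoint of $\rho_{p(t)}$ for the inner product $\tr(\bR\bY)$. The invariant
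functionals are therefore exactly $\bR\mapsto\tr(\bR\bY)$, $\bY\in\sR_*$. This
proves \eqref{anomaly} and the equality of dimensions.

Two solutions of \eqref{stein} differ by an element of $\sR$, and any such
element may be added to a solution. If a solution exists, $T-\zeta I$ is
injective and hence invertible for $\zeta\in\dT$. So the statements (a)--(d) of
Theorem~\ref{indexthm} hold. Finally, if $\sR=\{0\}$, then $\sR_*=\{0\}$ and
\eqref{anomaly} is void.
\end{proof}

\begin{corollary}\label{diag}
Let $\psi_1,\dots,\psi_n$ be a basis of $\cX$ with $\dU_t\psi_j=\xi_j(t)\psi_j$
and real $\xi_j(t)$. Put $h_j=h_{\psi_j}$, and call a pair $(i,j)$ resonant if
$\xi_i\xi_j\equiv p$. A homogeneous admissible operator exists if and only if
\[
 (h_j,Uh_i)=0\qquad\text{for every resonant pair }(i,j).
\]
The homogeneous admissible operators then correspond to the Hermitian matrices
$r_{ij}=(\bR\psi_j,\psi_i)_{-2}$ whose resonant entries are arbitrary and whose
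other entries are
\[
 r_{ij}=\frac{(1-p(t))\,(h_j,U_th_i)}{\xi_i(t)-p(t)/\xi_j(t)},
\]
where $t$ is any element for which the denominator is nonzero. In particular,
there is exactly one such operator if and only if \eqref{nonres} holds.
\end{corollary}

\begin{proof}
The space $\sR$ consists of the $\bF$ with $(\bF\psi_j,\psi_i)_{-2}=0$ for all
nonresonant pairs. The space $\sR_*$ consists of the operators
$\sum y_{ji}(\cdot,\psi_i)_{-2}\psi_j$, where $(y_{ji})$ is Hermitian and
supported on the resonant pairs. By \eqref{hT},
$(\dA_0+p(t)I)^{-1}\psi_j=p(t)^{-1}\xi_j(t)U_t^*h_j$. So \eqref{N} gives
\[
 (\bN(p(t))\psi_j,\psi_i)_{-2}=\frac{(1-p(t))\,\xi_j(t)}{p(t)}\,(h_j,U_th_i).
\]
Insert this in \eqref{anomaly} and \eqref{stein} and apply
Theorem~\ref{finite}.
\end{proof}

\subsection{Two constructions of infinite rank.}
For $0<a<2$ and $s,s'>0$ one has the classical formula
\begin{equation}\label{beta}
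 \int_0^\infty\lambda^{a-1}\Bigl(\frac1{\lambda+s}-\frac1{\lambda+s'}\Bigr)
 d\lambda=
 \begin{cases}
 \dfrac{\pi}{\sin\pi a}\bigl(s^{a-1}-(s')^{a-1}\bigr),&a\ne1,\\[2mm]
 \log(s'/s),&a=1.
 \end{cases}
\end{equation}

\begin{example}\label{shift}
\emph{Every value of the index occurs.} In $\sH=\ell_2(\dZ,L_2(0,\infty))$ let
$(A_0f)_n(\lambda)=q^n\lambda f_n(\lambda)$ and $(Uf)_n=f_{n+1}$. Then
$UA_0=qA_0U$. Take $\sU=\{U^n\}$. Let $\psi_n$ have $n$th component
$q^{n/2}(\lambda^{1/2}+\lambda^{-1/2})^{1/2}$ and all other components zero,
and let $\cX$ be the closed span of these elements. They are orthogonal in
$\sH_{-2}$, one has $\cX\cap\sH=\{0\}$, and
\[
 T\psi_n=\psi_{n-1},\qquad
 \|\psi_n\|_{-2}^2=\frac\pi2\,(q^{n/2}+q^{-n/2}).
\]
The operator $\bN(q)$ is diagonal, and \eqref{beta} gives
\[
 (\bN(q)\psi_n,\psi_n)_{-2}=r_{n-1}-r_n,\qquad r_n=\pi(q^{n/2}-q^{-n/2}).
\]
Since $|r_n|\le2\|\psi_n\|_{-2}^2$, the diagonal operator $\bR$ with
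$(\bR\psi_n,\psi_n)_{-2}=r_n$ is bounded. It solves \eqref{stein} for the
generator, and hence for the whole group.

A functional annihilating $\cR(T-I)$ takes the same value on all $\psi_n$. Such
a functional is bounded because $\sum\|\psi_n\|_{-2}^{-2}<\infty$. So
$\codim\cR(T-I)=1$. By \eqref{index}, every homogeneous admissible operator has
exactly one eigenvalue in each interval $(-q^{n+1},-q^n]$. Orthogonal sums of
copies of this example give all the values $1,2,\dots,\infty$ in \eqref{index}.
\end{example}

\begin{proposition}\label{universal}
Let $Z$ be a bounded operator in a separable Hilbert space $\cG\ne\{0\}$, and
let $\cG_0$ be a closed $Z$-invariant subspace. There are $A_0$, $\cX$, a
cyclic group $\sU$ and an isomorphism $\cK\cong\cG$ with the following
properties. The homogeneous self-adjoint extensions of $\As$ are the operators
$A_\cL$ with $Z\cL\subset\cL$. The homogeneous admissible operators are those
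for which, in addition, $\cG=\cG_0\dotplus\cL$.
\end{proposition}

\begin{proof}
One may assume $\|Z\|\le1/2$. Put $Q=2I+Z$, $J=(Q^*)^{-1}$ and $q=9$. Then
$\|J\|\le2/3$ and $\|J^{-1}\|\le5/2$. A closed subspace is invariant under both
$Q$ and $Q^{-1}$ if and only if it is invariant under $Z$.

In $\sH=L_2((0,\infty),\cG)$ let $B$ be multiplication by $\lambda$ and let
$(Uf)(\lambda)=q^{1/2}f(q\lambda)$, so that $UB=qBU$. For $x\in\cG$ put
\[
 \psi_x(\lambda)=J^nx,\qquad q^n\le\lambda<q^{n+1},\quad n\in\dZ .
\]
The series $\sum_{n\in\dZ}\min(1,q^n)\|J^n\|^2$ converges. So in the scale of
$B$ both $\|\psi_x\|_{-1}$ and $\|\psi_x\|_{-2}$ are equivalent to $\|x\|$. For
$x\ne0$ one has $\psi_x\notin\sH$, since
$q^n\|J^nx\|^2\ge(36/25)^n\|x\|^2$ for $n\ge0$.

First take $B$ as the unperturbed operator and $\cX=\{\psi_x:x\in\cG\}$. This
defines $\As$, and $T\psi_x=\psi_{Jx}$. The space $\cD[A_F]$ is the annihilator
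of $\cX$ in $\sH_1(B)$, and $\cD(A_F)=\cD(\As^*)\cap\cD[A_F]$. Hence
$A_F=\wA_\bR$, where $\bR$ represents the bounded form $\|\psi\|_{-1}^2$ on
$\cX$. So $A_F=A_{\{0\}}$ is a homogeneous admissible operator. By
Theorems~\ref{indexthm} and~\ref{main}(i), $A_F$ and $A_N$ are transversal and
$B=A_\cK=A_N$.

Thus $\cK=\sH_1(B)/\cD[A_F]$. It is identified with $\cG$ by the map
$f\mapsto y$, where $(y,x)=\langle\psi_x,f\rangle$ for all $x$. By
\eqref{duality}, $V$ acts on $\cG$ as $Q$. The set $\Sigma$ lies in the two
disjoint discs $|z|\le2/3$ and $|z-2|\le1/2$, so Theorem~\ref{all} gives the
first property.

Now take $A_0=A_{\cG_0}$, and replace $\cX$ by the annihilator of $\cD(\As)$ in
$\sH_{-2}(A_0)$. This does not change $\As$, and Theorem~\ref{main}(i) gives
the second property.
\end{proof}

\begin{remark}
For $Z=\left(\begin{smallmatrix}Z_1&Z_{12}\\0&Z_2\end{smallmatrix}\right)$ in
$\cG_0\oplus\cG_0^\perp$, the invariant complements of $\cG_0$ are the graphs
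of the bounded solutions $X$ of $XZ_2-Z_1X=Z_{12}$. So the existence and
uniqueness problem settled by Theorem~\ref{main} contains that of an arbitrary
Sylvester equation in separable Hilbert space.
\end{remark}

\section{Schr\"odinger operators in $\dR^3$ with singular elements of different
degrees}

Let $A_0$ be the negative Laplacian in $L_2(\dR^3)$ and let
$U_tf(x)=t^{3/2}f(tx)$, $t>0$, so that $p(t)=t^{-2}$. Consider linearly
independent elements $\psi_1,\dots,\psi_n$ with Fourier transforms
\begin{equation}\label{psi}
 m_j(y/|y|)\,|y|^{\alpha_j-3/2},\qquad m_j\in L_2(S^2),\quad 0<\alpha_j<2 .
\end{equation}
They belong to $\sH_{-2}$, their span meets $L_2(\dR^3)$ trivially, and
$\dU_t\psi_j=t^{-\alpha_j}\psi_j$. The case of equal exponents is treated in
\cite[Section 6]{HK}.

\begin{proposition}\label{R3}
A homogeneous admissible operator for the elements \eqref{psi} exists if and
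only if $(m_j,m_i)_{L_2(S^2)}=0$ whenever $\alpha_i+\alpha_j=2$. The entries
$r_{ij}$ with $\alpha_i+\alpha_j=2$ are then arbitrary, subject to
$r_{ji}=\overline{r_{ij}}$, and the other entries are
\[
 r_{ij}=\frac{\pi\,(m_j,m_i)_{L_2(S^2)}}
 {2\sin\bigl(\pi(\alpha_i+\alpha_j)/2\bigr)} .
\]
There is exactly one such operator if and only if $\alpha_i+\alpha_j\ne2$ for
all $i,j$.
\end{proposition}

\begin{proof}
Put $a=(\alpha_i+\alpha_j)/2$. In polar coordinates with $\lambda=|y|^2$, the
$(i,j)$ entry of \eqref{stein} reads
\[
 (s^{a-1}-1)\,r_{ij}=\frac{(m_j,m_i)_{L_2(S^2)}}2\int_0^\infty\lambda^{a-1}
 \Bigl(\frac1{\lambda+s}-\frac1{\lambda+1}\Bigr)d\lambda,\qquad s>0 .
\]
Now apply \eqref{beta} and Theorem~\ref{system}.
\end{proof}

For instance, let $n=2$, $\alpha_1=1/2$ and $\alpha_2=3/2$. Then $A_F$ and
$A_N$ are transversal by Lemma~\ref{transv}(ii). Nevertheless there is no
homogeneous admissible operator unless $m_1\perp m_2$, and in that case there
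is a family depending on two real parameters.

\begin{example}\label{noalt}
\emph{The absence of resonances does not suffice in infinite rank.} In
\eqref{psi} take an infinite orthonormal sequence $m_j$ and exponents
$\alpha_j\in(1,2)$ with $\alpha_j\to1$. Let $\cX$ be the closed span of the
$\psi_j$. Separation of the angular variable shows that
$\cX\cap L_2(\dR^3)=\{0\}$. One has $T\psi_j=q^{(\alpha_j-1)/2}\psi_j$. All
these eigenvalues exceed $1$, so no nonzero bounded Hermitian form on $\cX$ is
invariant under $T$. But they tend to $1$, so $T-I$ is not bounded below. By
Theorem~\ref{system} there is no homogeneous admissible operator, although
every finite subfamily of the $\psi_j$ has exactly one.
\end{example}

\end{document}
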